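\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\MA}{\textsc{Minimum Arrival}}
\newcommand{\BP}{\textsc{Best Policy}}
\newcommand{\EXP}{\textsf{EXPTIME}}
\newcommand{\PSP}{\textsf{PSPACE}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ent}{\mathrm{in}}
\newcommand{\md}{\mathrm{mid}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\title{How hard is it to find a best policy\\ in stochastic temporal graphs with memory?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stochastic temporal graph is a random sequence of snapshots of a fixed underlying graph. In the \emph{memory-$k$} model the edges evolve independently, and the chance that an edge appears is determined by its own last $k$ states. The problem \BP\ asks for the least expected time in which a traveller, who sees each snapshot as it arrives, can get from a vertex $s$ to a vertex $y$. Akrida et al.\ solved it in $O(n^2)$ time for $k=0$, proved it \#P-hard for $k\geq 3$, and gave a doubly exponential algorithm for $k\geq 1$. In this paper we prove that its decision version is \EXP-complete for every $k\geq 1$. Hardness holds already for $k=1$, on undirected graphs, with all transition probabilities multiples of $1/32$, and for the fixed threshold $9/2$. Thus one step of memory turns a quadratic-time problem into one that provably has no polynomial-time algorithm. It also reverses the comparison with \MA, the problem of computing the expected arrival time of a foremost journey: that problem is the harder one for $k=0$, but it stays in \PSP\ for every $k$. Finally, when the expected arrival times are polynomially bounded, we show that solving \BP\ to polynomially many bits is \PSP-complete, even for $k=1$ on directed acyclic graphs.
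\end{abstract}

\section{Introduction}

The links of a communication or transportation network come and go, and often only their statistical behavior is known in advance. A route through such a network has to be chosen while the network changes. The following model captures this situation.

\begin{definition}[Stochastic temporal graph]
Let $G=(V,E)$ be a graph. A \emph{stochastic temporal graph} on $G$ is a random sequence $G_1,G_2,\ldots$ of spanning subgraphs of $G$, called \emph{snapshots}.
\end{definition}

Whether a link works today usually says something about whether it will work tomorrow. Clementi et al.~\cite{Clementi} modeled this by letting all edges follow independent copies of one two-state Markov chain. Akrida, Mertzios, Nikoletseas, Raptopoulos, Spirakis and Zamaraev~\cite{Akrida} introduced the more general \emph{memory-$k$} models, where each edge has its own rule and the rule looks $k$ steps back. They studied two problems. In \MA, a message is flooded from $s$, and we want the expected time at which it first reaches $y$. In \BP, a single traveller, Alice, goes from $s$ to $y$. She sees the current snapshot but not the future ones, and she minimizes her expected arrival time.

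Without memory the picture is clear. \MA\ is \#P-hard, whereas \BP\ can be solved in $O(n^2)$ time~\cite{Akrida}; the case of equal edge probabilities was solved earlier by Basu et al.~\cite{Basu}. With memory, the results of~\cite{Akrida} leave a wide gap. There \BP\ is shown to be \#P-hard for $k\geq 3$ on directed acyclic graphs (DAGs), and to be solvable in time $O(2^{(kmn+n\log n)2^{km}})$ on graphs with $n$ vertices and $m$ edges. To the best of our knowledge, no stronger lower bound has appeared since, and none at all for $k=1$ or $k=2$.

Several neighboring problems are known to be hard. Ogier and Rutenburg~\cite{Ogier} proved \#P-hardness for routing over Markovian links when each node sees only its own links. The Canadian Traveller Problem, where a static random graph is discovered along the way, is \PSP-complete~\cite{Fried}. Both concern a traveller with partial information, while Alice sees the whole snapshot. Succinctly described Markov decision processes are \EXP-hard~\cite{Littman,Mundhenk}, but in those reductions the transitions update the state variables as a machine updates its tape. In our setting the edges interact neither with each other nor with Alice, and the only thing she controls is her own position.

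\medskip
\noindent\textbf{Our contribution.}
We determine the complexity of \BP\ for all $k\geq 1$. As a point of comparison, we first observe in Section~\ref{sec:MA} that the decision version of \MA\ is in \PSP\ for every $k$.

Our main result is proved in Section~\ref{sec:hard}: deciding whether the expected arrival time of a best policy is at most $9/2$ is \EXP-hard in the memory-$1$ model (Theorem~\ref{thm:hard}). So is deciding whether a given first move is optimal. In Section~\ref{sec:LP} we match this bound with a singly exponential algorithm, obtained from the classical linear program for Markov decision processes. Hence \BP\ is \EXP-complete for every $k\geq 1$ (Theorem~\ref{thm:main}), and it does not reduce to \MA\ unless $\PSP=\EXP$. In Section~\ref{sec:precision} we show that, for polynomially bounded expected arrival times, computing polynomially many bits of the answer is \PSP-complete. This lower bound holds for memory $1$ on DAGs, so it strengthens the hardness theorem of~\cite{Akrida} on the same class of graphs.

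Our reduction carries out a computation in the expected arrival times, viewed as functions of the states of $N$ special edges. A choice by Alice takes a minimum of such functions, and a coin toss takes an average. This correspondence, and the idea of iterating it exponentially often, were used by Balaji et al.~\cite{Balaji} for finite-horizon Markov decision processes. We handle negation by carrying each signal together with its opposite, as in Goldschlager's reduction to monotone circuits~\cite{Goldschlager}. The new obstacle is that the special edges cannot be written to, and that they are perturbed at random in every step. We overcome it by observing that the perturbation is a linear operator with only $N+1$ distinct eigenvalues. A suitable combination of delays therefore cancels it \emph{exactly}, and a commutator then flips any single bit of our choice.

\section{Preliminaries}

The underlying graph $G=(V,E)$ has $n$ vertices and $m$ edges, and it is undirected unless we say otherwise. For a snapshot $G'$, the set $\Gamma_{G'}[v]$ consists of $v$ and its neighbors in $G'$ (its out-neighbors, if $G$ is directed). We write $\|f\|$ for the maximum absolute value of a function $f$.

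\begin{description}
\item[Memory-$k$ model.] The \emph{history} at time $t$ is $H_t=(G_{t-k+1},\ldots,G_t)$. The input specifies $H_0$ and, for every edge $e$, a table of $2^k$ rational probabilities. The table gives the probability that $e$ appears in $G_{t+1}$ as a function of its states in $H_t$. Different edges evolve independently. We denote by $\mu(H'\mid H)$ the probability that history $H$ is followed by history $H'$.

\item[Memory-$1$ model.] Here each edge $e$ is described by a pair $(p_e,q_e)$. If $e$ is absent, it appears in the next step with probability $p_e$. If it is present, it disappears with probability $q_e$. This is a special case of memory-$k$ for every $k\geq 1$.
\end{description}

\subsection{The problems}

Fix distinct vertices $s$ and $y$. A \emph{journey} is a path whose edges are traversed at strictly increasing times, each at a time when it is present. Let $X$ be the earliest time at which a journey from $s$ arrives at $y$.

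\begin{problem}[\MA]
Compute $\E[X]$.
\end{problem}

Alice starts at $a_0=s$. At each time $t\geq 1$ she sees $G_t$ and then picks $a_t\in\Gamma_{G_t}[a_{t-1}]$, according to a \emph{policy} that may use everything she has seen so far. Let $Y$ be the first time at which she is at $y$, where she then stays. Let $h(v,H)\in[0,\infty]$ be the infimum of $\E[Y]$ over all policies, when she starts at $v$ with initial history $H$.

\begin{problem}[\BP]
Compute $h(s,H_0)$.
\end{problem}

The \emph{decision version} of either problem asks whether the answer is at most a given rational $\theta$.

For a non-negative function $\psi$ of a vertex and a history, define $(\B\psi)(y,H)=0$ and
\[
(\B\psi)(v,H)=1+\sum_{H'}\mu(H'\mid H)\min_{u\in\Gamma_{G'}[v]}\psi(u,H')\qquad(v\neq y),
\]
where $G'$ is the last snapshot of $H'$. The next lemma is standard (see e.g.~\cite{Puterman}). It remains valid, with the same proof, on any set of histories that is closed under transitions of positive probability.

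\begin{lemma}\label{lem:bellman}
\begin{enumerate}
\item[(a)] The functions $h_t=\B^t0$ increase to $h$, and $h=\B h$. Always moving to an available vertex with the least value of $h$ is a best policy.
\item[(b)] If $\psi$ is finite and $0\leq\psi\leq\B\psi$, then $\psi\leq h$. If moreover $\psi=\B\psi$, then $\psi=h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\psi=\B\psi\geq 0$. The policy that always moves to a minimizer of $\psi$ satisfies $\E[\min(Y,t)]\leq\psi$ for all $t$, by induction on $t$. Hence it has $\E[Y]\leq\psi$, and so $h\leq\psi$.

By backward induction, $h_t$ is the least possible value of $\E[\min(Y,t)]$. Thus $h_t$ increases to a limit $h_\infty\leq h$. As $\B$ involves only finite sums and minima, $h_\infty=\B h_\infty$. Taking $\psi=h_\infty$ above proves (a).

If $\psi$ is finite and $0\leq\psi\leq\B\psi$, then induction gives $\psi\leq\E[\min(Y,t)]+\|\psi\|\Pr[Y>t]$ for every policy. When $\E[Y]<\infty$, the last term tends to $0$. Hence $\psi\leq h$. Together with the first paragraph, this proves (b).
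\end{proof}

In particular, some best policy uses only Alice's position and the last $k$ snapshots, as is required in~\cite{Akrida}.

\section{Computing the expected minimum arrival time}\label{sec:MA}

We use the fact that the determinant of an integer matrix of description length $L$ can be computed in space $O(\log^2L)$~\cite{Berkowitz,BCP}.

\begin{theorem}\label{thm:MA}
For every $k\geq 0$, the decision version of \MA\ is in \PSP.
\end{theorem}

\begin{proof}
We may assume $k\geq 1$. Put $S_0=\{s\}$ and $S_t=\bigcup_{v\in S_{t-1}}\Gamma_{G_t}[v]$. Then $(S_t,H_t)$ is a Markov chain with at most $2^{n+km}$ states, and $X$ is the first time at which $y\in S_t$. Each transition probability is computable in polynomial time, and the product of all denominators in the input is a common denominator for them. By Savitch's theorem, reachability in this chain is decidable in polynomial space.

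Consider the reachable states with $y\notin S$. If one of them cannot reach a state with $y\in S$, then $\E[X]=\infty$. Otherwise let $P$ be the transition matrix restricted to these states. Then $I-P$ is invertible and $\E[X]$ is an entry of $(I-P)^{-1}\mathbf 1$. By Cramer's rule, $\E[X]$ is the ratio of the determinants of two integer matrices of exponential size, whose entries are computable in polynomial space. Recomputing bits whenever they are needed, we can compare this ratio with $\theta$ in polynomial space.
\end{proof}

\section{Computing the expected arrival time of a best policy}

\subsection{Hardness of exact computation in the memory-$1$ model}\label{sec:hard}

The reduction has three parts. We first show that \BP\ can solve certain systems of equations between functions on $\{0,1\}^N$. We then show how to run programs inside these systems. Finally we write a program that simulates an alternating Turing machine.

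For $x\in\{0,1\}^N$ let $\chi_j(x)=(-1)^{x_j}$, and let $\chi_S=\prod_{j\in S}\chi_j$ for $S\subseteq\{1,\ldots,N\}$. The functions $\chi_S$ form a basis of the real functions on $\{0,1\}^N$. Define $(Tf)(x)=\E[f(x')]$, where $x'$ is obtained from $x$ by flipping each bit independently with probability $3/4$. Put $U=T^3/16$. Then
\begin{equation}\label{eq:eigen}
T\chi_S=\left(-\tfrac12\right)^{|S|}\chi_S,\qquad U\chi_S=\tfrac1{16}\left(-\tfrac18\right)^{|S|}\chi_S,\qquad \|Uf\|\leq\tfrac1{16}\|f\|.
\end{equation}
Minima and products of functions are taken pointwise.

\subsubsection{Networks of equations}

\begin{definition}[Network]
A \emph{network} is a finite set of nodes, each of which is an input or a gate. An \emph{input} $w$ is labeled by a function $f_w\in\{0,1,-1,\chi_1,\ldots,\chi_N\}$. A \emph{gate} $g$ has two non-empty sets $A_g,B_g$ of nodes, and it imposes the equation
\begin{equation}\label{eq:gate}
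f_g=U\Big(\min_{u\in A_g}f_u+\min_{u\in B_g}f_u\Big).
\end{equation}
The dependencies between gates may contain cycles.
\end{definition}

By~\eqref{eq:eigen}, the right-hand sides of~\eqref{eq:gate} define a contraction with ratio $1/8$, and this map preserves the bound $\|f_g\|\leq 1$. So every network has a unique solution, and all its functions have norm at most $1$. We say that node $u$ \emph{carries} $f_u$.

\begin{lemma}\label{lem:graph}
Given a network, a gate $g_0$ and a point $x^0\in\{0,1\}^N$, we can construct in time polynomial in $N$ and the size of the network an undirected memory-$1$ instance such that
\[
h(s,H_0)=\frac92+\frac{f_{g_0}(x^0)}{32}.
\]
All $p_e,q_e$ are multiples of $1/32$, and $h(v,H)\leq 6$ for all vertices $v$ and all histories $H$ reachable from $H_0$. If the network is acyclic, then the underlying graph can be oriented to a DAG without changing these values.
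\end{lemma}

\begin{proof}
We use four kinds of edges. A \emph{permanent} edge has $(p,q)=(1,0)$ and is always present. A \emph{coin} edge of bias $p$ has $q=1-p$, so it is present with probability $p$ independently at each step. A \emph{clock} edge of parity $i\in\mathbb Z_2$ has $(p,q)=(1,1)$ and is initialized so that it belongs to $G_{t+1}$ exactly when $t\equiv i\pmod 2$. Finally, there are $N$ \emph{tape} edges $e_1,\ldots,e_N$ with $(p,q)=(3/4,3/4)$. Their states form a vector $x\in\{0,1\}^N$, where $1$ means present, and initially $x=x^0$.

The graph is built as follows. All edges are undirected; the words ``from'' and ``to'' fix an orientation for later reference.
\begin{enumerate}
\item Add the target $y$, a vertex $y'$, and a permanent edge from $y'$ to $y$. For $c\in\{-2,-1,0,1,4\}$ add a \emph{terminal} $\tau_c$ with a coin edge of bias $\frac12-\frac c{32}$ to $y$. For $j=1,\ldots,N$ add a terminal $\omega_j$ with the tape edge $e_j$ to $y$. Add a permanent edge from every terminal to $y'$.

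\item For every input $w$, add a vertex $w$ and a new path of three permanent edges from $w$ to a terminal. The terminal is $\tau_c$ if $f_w$ is the constant $c$, and it is $\omega_j$ if $f_w=\chi_j$. We let both $w^\ent_0$ and $w^\ent_1$ denote the vertex $w$.

\item For every gate $g$ and every $i\in\mathbb Z_2$, add four \emph{relay} vertices $g^\ent_i,g^\md_i,g^A_i,g^B_i$ of \emph{index} $i$. Their \emph{charges} $c(\cdot)$ are $-2,4,-1,1$, respectively. Add a coin edge of bias $\frac12$ from $g^\md_i$ to $g^A_{i+1}$, and add the following clock edges of parity $i$:
\[
g^\ent_i\to g^\md_{i+1},\qquad g^\md_i\to g^B_{i+1},\qquad g^A_i\to u^\ent_{i+1}\ \ (u\in A_g),\qquad g^B_i\to u^\ent_{i+1}\ \ (u\in B_g).
\]

\item For every relay vertex $v$ of index $i$, add an \emph{exit} vertex $\hat v$ of index $i+1$. Add a coin edge of bias $\frac12$ from $v$ to $\hat v$, and a clock edge of parity $i+1$ from $\hat v$ to $\tau_{c(v)}$.
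\end{enumerate}
The source is $s=(g_0)^\ent_0$. A relay or exit vertex of index $i$ is \emph{in phase} at time $t$ if $t\equiv i\pmod 2$. Thus the clock edges from such a vertex are present in the next snapshot exactly when it is in phase, and the clock edges to it exactly when it is out of phase.

For a gate $g$ write $\alpha_g=\min_{u\in A_g}f_u$ and $\beta_g=\min_{u\in B_g}f_u$. To every relay vertex $v$, whatever its index, we assign functions $\lambda_v$ and $\varphi_v=\frac12(c(v)+T\lambda_v)$ as follows.
\[
\begin{array}{c|c|l}
v&\lambda_v&\varphi_v\\ \hline
g^A&\alpha_g&\frac12(-1+T\alpha_g)\in[-1,0]\\[2pt]
g^B&\beta_g&\frac12(1+T\beta_g)\in[0,1]\\[2pt]
g^\md&\frac12(\varphi_{g^A}+\varphi_{g^B})&2+\frac18T^2(\alpha_g+\beta_g)\in[\frac74,\frac94]\\[2pt]
g^\ent&\varphi_{g^\md}&\frac1{16}T^3(\alpha_g+\beta_g)=f_g
\end{array}
\]
For an input $w$ put $\varphi_w=f_w$. We claim that $h$ equals the following function $\psi$ of the vertex, the parity of the time, and the tape $x$.
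\[
\begin{array}{l|l}
\text{vertex}&\psi\\ \hline
y,\ \ y'&0,\ \ 1\\[2pt]
\tau_c,\ \ \omega_j&\frac32+\frac{c}{32},\ \ \frac32-\frac14\chi_j\\[2pt]
\text{path vertex $d\in\{1,2,3\}$ edges before its terminal $\tau$}&d+T^d\psi(\tau)\\[2pt]
\text{exit $\hat v$, in phase}&\frac52+\frac{c(v)}{32}\\[2pt]
\text{exit $\hat v$, out of phase}&\frac72+\frac{c(v)}{32}\\[2pt]
\text{relay $v$, in phase}&\frac92+\frac1{32}\varphi_v\\[2pt]
\text{relay $v$, out of phase}&5+\frac1{64}(c(v)+T\varphi_v)
\end{array}
\]
The values in the last four rows are within $\frac18$ of $\frac52,\frac72,\frac92,5$, respectively. The value of a path vertex is within $\frac18$ of $d+\frac32$, and that of a terminal lies in $[\frac54,\frac74]$. Taking $d=3$ and using~\eqref{eq:eigen}, we get $\psi(w)=\frac92+\frac1{32}\varphi_w$ for every input $w$.

By Lemma~\ref{lem:bellman}(b), it suffices to check that $\psi=\B\psi$. So we place Alice at a vertex at time $t$ and find an available vertex with the least value of $\psi$ at time $t+1$.

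\emph{The vertex $y'$ and the terminals.} From $y'$ she goes to $y$. From a terminal she goes to $y$ if that edge is present, and to $y'$ otherwise. Hence $\B\psi$ is $2$ minus the probability that the edge to $y$ appears. This probability is $\frac12-\frac c{32}$ for $\tau_c$ and $\frac12+\frac14\chi_j$ for $\omega_j$, as required.

\emph{Path vertices.} By the bounds above, the minimizer is the next vertex towards the terminal. This gives $\B\psi=d+T^d\psi(\tau)$.

\emph{Exit vertices.} If $\hat v$ is in phase, then $\tau_{c(v)}$ is available and is the minimizer. Otherwise only $\hat v$ and possibly $v$ are available, and the minimizer is $\hat v$, which is in phase at time $t+1$. Both cases agree with the table.

\emph{A relay vertex $v$ out of phase.} With probability $\frac12$ the exit $\hat v$ is available. It is out of phase at time $t+1$, and it is the minimizer. All other available neighbors are relay vertices of the opposite index, which are out of phase at time $t+1$, whereas $v$ itself is then in phase. So, if the exit is not available, the minimizer is $v$. Therefore
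\[
\B\psi=1+\tfrac12\Big(\tfrac72+\tfrac{c(v)}{32}\Big)+\tfrac12\Big(\tfrac92+\tfrac1{32}T\varphi_v\Big)=5+\tfrac1{64}(c(v)+T\varphi_v).
\]

\emph{A relay vertex $v$ in phase.} With probability $\frac12$ the exit $\hat v$ is available. It is in phase at time $t+1$, and it is the minimizer. Suppose that it is not available. At least one other neighbor is available, and each available neighbor $u$ is an input or a relay vertex that is in phase at time $t+1$. Its value $\frac92+\frac1{32}\varphi_u$ is smaller than the value of staying at $v$. So Alice picks a neighbor with the least $\varphi_u$, and there are four cases.
\begin{itemize}
\item From $g^\ent$ the only choice is $g^\md$.
\item From $g^\md$ she can go to $g^B$, and with probability $\frac12$ also to $g^A$. She prefers $g^A$, since $\varphi_{g^A}\leq 0\leq\varphi_{g^B}$.
\item From $g^B$ the least available value is $\beta_g$.
\item From $g^A$ it is $\alpha_g$. The coin edge back to $g^\md$ does not help, since $\varphi_{g^\md}\geq\frac74>\alpha_g$.
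\end{itemize}
In each case the least value of $\varphi_u$, averaged over the coin edges, is $\lambda_v$. The coin edges are independent of each other and of the tape, so
\[
\B\psi=1+\tfrac12\Big(\tfrac52+\tfrac{c(v)}{32}\Big)+\tfrac12\Big(\tfrac92+\tfrac1{32}T\lambda_v\Big)=\tfrac92+\tfrac1{32}\varphi_v.
\]

Thus $h=\psi$. As $s$ is in phase at time $0$, the stated formula follows. In every case the minimizer was reached by waiting or by following an edge in its stated direction. Hence $\psi=\B\psi$ also holds in the oriented graph, which is a DAG if the network is acyclic.
\end{proof}

\subsubsection{Cancelling the noise}

A \emph{fragment} is an acyclic network that may also contain \emph{ports}. A port is an input on which we may place an arbitrary function of norm at most $1$. All nodes of a fragment then carry functions of norm at most $1$. A function $f$ is \emph{available} if one node carries $f$ and another carries $-f$. None of the constructions below depends on the functions placed on the ports.

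A gate with $|A_g|=|B_g|=1$ is a \emph{sum gate}; it maps $f,f'$ to $U(f+f')$. In particular we can map $f$ to $Uf$ or to $2Uf$. The constant $1$ is available, and so is $2^{-49}\chi_j$, because
\begin{equation}\label{eq:chi}
U^7\chi_j=-2^{-49}\chi_j\qquad\text{and}\qquad U(2U)^7\chi_j=2^{-49}\chi_j.
\end{equation}

Every gate applies the operator $U$, and we need to undo its effect. Define integer polynomials $Q$ and $R$ by
\[
Q(\zeta)=\prod_{i=0}^N\big(1-16(-8)^i\zeta\big)=1-\zeta R(\zeta).
\]
Their coefficients have $O(N^2)$ bits. By~\eqref{eq:eigen} we have $Q(U)=0$, and so
\begin{equation}\label{eq:inverse}
U^{-1}=R(U).
\end{equation}

The coefficients of $R$ are large, so we can only hope to realize a small multiple of $R(U)$. Scaling a function down takes many gates, and each of them introduces another factor $U$. The next lemma breaks this circle, using the fact that all coefficients of $1-Q$ are even.

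\begin{lemma}\label{lem:linear}
Let $f_1,\ldots,f_r$ be available, and let $P_1,\ldots,P_r$ be integer polynomials. Let $L\geq 2$ bound $N$, $r$, and the degrees and coefficient bit lengths of the $P_l$. There is a bound $b_0=L^{O(1)}$ such that, for every integer $b\geq b_0$, we can add gates in time $(L+b)^{O(1)}$ that make $2^{-b}\sum_{l=1}^rP_l(U)f_l$ available.
\end{lemma}

\begin{proof}
Let $K\geq 2$, with $\log K=L^{O(1)}$, bound the sum of the absolute values of the coefficients of $Q$, and likewise of each $P_l$. Let $D$ and $b_0$ be the least integers with $2^{D-1}\geq rK$ and $2^{b_0-1}>K^{D+1}$.

Fix $P=P_l$ and consider the formal power series
\[
\frac PQ=P\sum_{\nu\geq 0}(1-Q)^\nu=\sum_{i\geq 0}a_i\zeta^i.
\]
The terms of $(1-Q)^\nu$ have degrees between $\nu$ and $\nu(N+1)$. Their coefficients are integers divisible by $2^\nu$, with absolute values summing to at most $K^\nu$. It follows that $|a_i|\leq K^{i+2}$, and that $2^b$ divides $a_i$ whenever $i>\deg P+b(N+1)$.

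Let $n_i$ be an integer nearest to $2^{-b}a_i$. Then $\rho=\sum_i(2^{-b}a_i-n_i)\zeta^i$ is a \emph{polynomial}, of degree at most $\deg P+b(N+1)$, with coefficients in $[-\frac12,\frac12]$. Put
\[
\widetilde P=2^{-b}P-Q\rho=Q\sum_{i\geq 0}n_i\zeta^i.
\]
The first expression shows that $\widetilde P$ is a polynomial computable in polynomial time, that its coefficients have absolute value at most $K$, and that $\widetilde P(U)=2^{-b}P(U)$. The second shows that the coefficients are integers. It also shows that $\zeta^D$ divides $\widetilde P$, since the choice of $b_0$ gives $n_i=0$ for $i<D$.

We can therefore write $\widetilde P_l=\sum_{i=0}^Jc_{l,i}\zeta^{D+i}$, where $J$ is polynomially bounded and $\sum_l|c_{l,i}|\leq 2^{D-1}$ for every $i$. For each $i$, take a complete binary tree of sum gates of depth $D-1$. For each $l$, feed a block of $|c_{l,i}|$ consecutive leaves with $f_l$ or $-f_l$, according to the sign of $c_{l,i}$. Feed the remaining leaves with $0$. The root carries
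\[
\xi_i=U^{D-1}\sum_lc_{l,i}f_l.
\]
At each level, at most $r$ subtrees meet more than one of the $r+1$ blocks, and the subtrees inside one block are identical. Sharing identical subtrees leaves at most $(2r+1)D$ gates.

Finally use sum gates to form $\eta_i=U(\xi_i+\eta_{i+1})$ for $i=J,\ldots,0$, where $\eta_{J+1}=0$. Then
\[
\eta_0=\sum_{i=0}^JU^{i+1}\xi_i=\sum_l\widetilde P_l(U)f_l=2^{-b}\sum_lP_l(U)f_l.
\]
Repeating the construction with the polynomials $-P_l$ gives $-\eta_0$.
\end{proof}

We can now work in a language that has no noise.

\begin{definition}[Program]
A \emph{program} operates on registers that hold real functions on $\{0,1\}^N$. It starts with some input registers and a register holding the constant $1$. It executes a fixed non-empty list of instructions, each of which writes to a new register one of the following, where $f,f',d$ are earlier registers:
\begin{enumerate}
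\item[(i)] $\gamma f+\gamma'f'$, for rational constants $\gamma,\gamma'$;
\item[(ii)] $Uf$ or $U^{-1}f$;
\item[(iii)] $\chi_jf$;
\item[(iv)] $\min(f,f')$, with a specified \emph{witness} $d$.
\end{enumerate}
A run is \emph{legal} if $|f|=|f'|=d$ holds pointwise at every instruction of type (iv).
\end{definition}

\begin{lemma}\label{lem:compile}
Given a program, we can construct a fragment and a rational $\kappa\in(0,\frac12]$, in time polynomial in $N$ and the length of the program, with the following property. The fragment has two ports for each input register and two designated gates for each register. Suppose that the ports carry the inputs and their negatives, that the inputs have norm at most $1$, and that the run is legal. Then, for every register $f$, its designated gates carry $\kappa f$ and $-\kappa f$.
\end{lemma}

\begin{proof}
We process the instructions in order. Our invariant is that all registers written so far are available after multiplication by one common positive factor, which is independent of the inputs. Initially this factor is $1$. All instructions commute with multiplication by a positive factor, and so does the condition for legality. So let $f,f',d$ denote the scaled operands of the next instruction, and let $\xi$ be its result on them.

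Call a function a \emph{form} if it is a rational linear combination of $1$, the $\chi_j$, and terms $P(U)f$, where $P$ is an integer polynomial and $f$ is a scaled register. We claim that each of $\xi$ and $-\xi$ is the minimum of two (possibly equal) forms. For (i) and (ii), $\xi$ is itself a form, by~\eqref{eq:inverse}. For (iii), note that $\|f\|\leq 1$ because $f$ is carried by a node. Checking the cases $\chi_j=1$ and $\chi_j=-1$ gives
\[
\pm\chi_jf=\min(\pm f+1-\chi_j,\ \mp f+1+\chi_j).
\]
For (iv), $\xi=\min(f,f')$ has the required shape. Since $f,f'\in\{d,-d\}$ and $d\geq 0$, we also have
\[
-\min(f,f')=\min(d-f-f',\ d).
\]
This proves the claim. It also holds trivially when $\xi$ is one of the old scaled registers.

Let $\Delta$ be the product of all denominators in the program. By Lemma~\ref{lem:linear} and~\eqref{eq:chi}, we can make $2^{-b}\Delta$ times each of these forms available. A gate whose set $A_g$ consists of the two relevant nodes, and whose set $B_g$ consists of the input $0$, then carries $2^{-b}\Delta U\xi$. A second such gate carries $-2^{-b}\Delta U\xi$. Applying Lemma~\ref{lem:linear} with the polynomial $R$ makes $2^{-2b}\Delta\xi$ available.

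Doing this for the new register and for all old ones restores the invariant, with the common factor multiplied by $2^{-2b}\Delta$. The coefficients of the forms do not involve the common factor. Hence a single polynomially bounded $b\geq 1$, with $2^b\geq\Delta$, serves for all applications of Lemma~\ref{lem:linear}. The final factor $\kappa$ is $2^{-2b}\Delta$ raised to the number of instructions.
\end{proof}

Although nobody can write to the tape edges, a program can evaluate a function at a modified tape.

\begin{lemma}\label{lem:subst}
Let $\pi:\{0,1\}^M\to\{0,1\}^M$ be computed by a circuit with at most $N-M$ NAND gates, in which every output is a gate. We can construct in polynomial time a program, without instructions of type (iv), that maps every function $f$ of the first $M$ bits to $f\circ\pi$.
\end{lemma}

\begin{proof}
Let $(F_jf)(x)$ be the value of $f$ at $x$ with bit $j$ flipped. We claim that
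\begin{equation}\label{eq:flip}
63\,F_jf=16\,\chi_jU\big(\chi_jU^{-1}f\big)+65f.
\end{equation}
It suffices to take $f=\chi_S$. By~\eqref{eq:eigen}, $\chi_jU(\chi_jU^{-1}\chi_S)$ equals $-\frac18\chi_S$ if $j\notin S$, and $-8\chi_S$ if $j\in S$. So the right-hand side of~\eqref{eq:flip} is $63\chi_S$ in the first case and $-63\chi_S$ in the second, as claimed. Hence $F_j$ takes a constant number of instructions.

Next, let $\sigma:\{0,1\}^N\to\{0,1\}^N$ overwrite bit $j$ by a function of at most two bits. Let $\delta$ be the indicator function of $\sigma(x)\neq x$. Then
\[
f\circ\sigma=f+\delta\cdot(F_jf-f).
\]
Since $\delta$ depends on at most three bits, it is a rational linear combination of products of the corresponding $\chi_i$. So $f\mapsto f\circ\sigma$ also takes a constant number of instructions.

Finally, there is a sequence $\sigma_1,\ldots,\sigma_r$ of at most $N$ such assignments that evaluates the gates of the circuit in the last $N-M$ bits and then copies the outputs to the first $M$ bits. If $f$ depends only on the first $M$ bits, then $f\circ\pi=f\circ\sigma_r\circ\cdots\circ\sigma_1$. The program composes $f$ with $\sigma_r,\ldots,\sigma_1$, in this order.
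\end{proof}

\subsubsection{The reduction}\label{sec:reduction}

We use the theorem of Chandra, Kozen and Stockmeyer~\cite{CKS} that alternating polynomial space equals \EXP\ and alternating polynomial time equals \PSP.

\begin{theorem}\label{thm:hard}
In the memory-$1$ model it is \EXP-hard, under polynomial-time many-one reductions, to decide whether $h(s,H_0)\leq 9/2$. This holds for undirected graphs in which all $p_e,q_e$ are multiples of $1/32$.
\end{theorem}

\begin{proof}
Fix an alternating polynomial-space Turing machine and an input word. We may assume that every configuration has two successors, and that a halting configuration is equal to both of its successors. Encode configurations as strings $w\in\{0,1\}^\ell$, with $\ell$ polynomially bounded. We choose the encoding so that $w_1=0$ exactly for accepting halting configurations, and $w_2=0$ exactly for universal configurations. Let $w^0$ be the initial configuration. The successor maps $\pi_1,\pi_2:\{0,1\}^\ell\to\{0,1\}^\ell$ have circuits that can be constructed in polynomial time; their behavior on invalid encodings is irrelevant. Define $V_r:\{0,1\}^\ell\to\{-1,1\}$ by
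\[
V_0=\chi_1,\qquad V_r=\chi_2\cdot\min\big(\chi_2\cdot(V_{r-1}\circ\pi_1),\ \chi_2\cdot(V_{r-1}\circ\pi_2)\big)\quad(r\geq 1).
\]
This recurrence takes a minimum at universal configurations and a maximum at existential ones. So a configuration $w$ has $V_r(w)=1$ exactly when it has an accepting computation tree of depth at most $r$. With $r_0=2^\ell$, the machine accepts if and only if $V_{r_0}(w^0)=1$.

Let the tape $x$ consist of a string $w$, a binary counter $r$ with $\ell+1$ bits, and enough further bits to apply Lemma~\ref{lem:subst} to the maps
\[
\widetilde\pi_i(w,r)=\big(\pi_i(w),\ r-1\bmod 2^{\ell+1}\big),\qquad i=1,2.
\]
Let $I$ be the indicator function of $r=0$. It is the product of $(1+\chi_j)/2$ over the counter bits $j$, so a program can multiply by $I$. By Lemma~\ref{lem:subst} there is a program of polynomial length that, on inputs $Z$ and $C$ depending only on $(w,r)$, computes
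\begin{align*}
z_i&=\chi_2\,(1-I)\,(Z\circ\widetilde\pi_i)\quad(i=1,2), & d&=(1-I)\,(C\circ\widetilde\pi_1),\\
Z'&=\chi_2\min(z_1,z_2)+I\chi_1, & C'&=d+I.
\end{align*}
Its only instruction of type (iv) is $\min(z_1,z_2)$, with witness $d$. Apply Lemma~\ref{lem:compile} to obtain a fragment and a number $\kappa$. Both depend only on the program and on $N$.

For $j\in\{0,1,2,\ldots\}\cup\{\infty\}$ define
\[
C_j(w,r)=\begin{cases}\kappa^{r+1}&\text{if }r<j,\\0&\text{otherwise,}\end{cases}
\qquad\qquad Z_j(w,r)=C_j(w,r)\,V_r(w).
\]
These functions have norm at most $1$. Run the program on $(Z_j,C_j)$. At points with $r=0$ we get $z_1=z_2=d=0$, and hence $Z'=V_0$ and $C'=1$. At points with $1\leq r\leq j$ we get $d=\kappa^r$ and $z_i=\kappa^r\chi_2\cdot(V_{r-1}\circ\pi_i)$, and hence $Z'=\kappa^rV_r$ and $C'=\kappa^r$. At all other points $z_1,z_2,d,Z',C'$ vanish. So the run is legal, and
\begin{equation}\label{eq:step}
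\kappa Z'=Z_{j+1},\qquad \kappa C'=C_{j+1},
\end{equation}
where $\infty+1=\infty$.

In particular, if the four ports carry $\pm Z_\infty$ and $\pm C_\infty$, then the four designated gates of $Z'$ and $C'$ carry the same four functions. Now turn the fragment into a network with cycles, by replacing each port with the corresponding designated gate. The functions just described satisfy all equations of this network, and so they form its unique solution.

Let $g_0$ be the gate that carries $-Z_\infty$, and let $x^0$ be a tape that contains $(w^0,r_0)$. Lemma~\ref{lem:graph} yields an instance with
\begin{equation}\label{eq:final}
h(s,H_0)=\frac92-\frac{\kappa^{r_0+1}}{32}\,V_{r_0}(w^0).
\end{equation}
This is at most $9/2$ if and only if the machine accepts. The reduction runs in polynomial time, since it never has to compute the number $\kappa^{r_0+1}$.
\end{proof}

Following a best policy is as hard as evaluating it.

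\begin{corollary}
In the memory-$1$ model it is \EXP-hard to decide, given $G_1$ and a vertex $u$, whether moving to $u$ at time $1$ is optimal.
\end{corollary}

\begin{proof}
Add to the above network a gate $g$ with $A_g=\{g_0,0\}$ and $B_g=\{0\}$, and let Alice start at $g^A_0$. Let $G_1$ be a possible first snapshot in which the tape is $x^0$ and her exit edge is absent. By the proof of Lemma~\ref{lem:graph}, moving to $(g_0)^\ent_1$ is optimal exactly when $f_{g_0}(x^0)\leq 0$, that is, exactly when the machine accepts.
\end{proof}

\subsection{An exact algorithm for the memory-$k$ model, $k\geq 1$}\label{sec:LP}

The algorithm of~\cite{Akrida} solves one linear program for every ordering of the pairs $(v,H)$. The usual linear program for Markov decision processes~\cite{Puterman} makes this enumeration unnecessary.

\begin{lemma}\label{lem:LP}
\BP\ can be solved in time $2^{O(km)}L^{O(1)}$, where $L$ is the length of the input.
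\end{lemma}

\begin{proof}
Maximize $\psi(s,H_0)$ over non-negative variables $\psi(v,H)$ and $\eta(v,H)$, subject to
\begin{align*}
\psi(y,H)&=0,\\
\psi(v,H)&\leq 1+\textstyle\sum_{H'}\mu(H'\mid H)\,\eta(v,H')&&\text{for }v\neq y,\\
\eta(v,H')&\leq\psi(u,H')&&\text{for }u\in\Gamma_{G'}[v],
\end{align*}
for all histories $H,H'$, where $G'$ is the last snapshot of $H'$. A finite function $\psi$ extends to a feasible solution exactly when $0\leq\psi\leq\B\psi$. By Lemma~\ref{lem:bellman}(b), every feasible solution has $\psi\leq h$. By Lemma~\ref{lem:bellman}(a), each $h_t$ extends to a feasible solution, and $h_t\to h$. So the optimum is $h(s,H_0)$, and the linear program is unbounded exactly when $h(s,H_0)=\infty$. It has $O(n^22^{km})$ variables and constraints, with coefficients of $L^{O(1)}$ bits, and linear programs can be solved in polynomial time~\cite{Khachiyan}.
\end{proof}

We can now state the full classification.

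\begin{theorem}\label{thm:main}
For every $k\geq 1$, the decision version of \BP\ in the memory-$k$ model is \EXP-complete. In particular:
\begin{enumerate}
\item[(a)] there is an $\varepsilon>0$ such that no deterministic algorithm decides it in time $2^{O(L^\varepsilon)}$;
\item[(b)] unless $\PSP=\EXP$, it has no polynomial-time reduction to the decision version of \MA, whatever the memory of the latter.
\end{enumerate}
\end{theorem}

\begin{proof}
Completeness follows from Theorem~\ref{thm:hard} and Lemma~\ref{lem:LP}. By the time hierarchy theorem, some language in \EXP\ cannot be decided in time $2^{O(\ell)}$ on words of length $\ell$. It reduces to \BP\ with instances of length $O(\ell^c)$ for some constant $c$, so (a) holds with $\varepsilon=1/c$. Part (b) follows from Theorem~\ref{thm:MA}.
\end{proof}

\subsection{Computing the expected arrival time with bounded precision}\label{sec:precision}

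In~\eqref{eq:final}, the distance from the threshold is doubly exponentially small. It is therefore natural to ask what happens when only polynomially many bits of the answer are required.

\begin{problem}[\BP\ with bounded precision]\label{prob:precision}
We are given an instance of \BP\ and positive integers $b$ and $\Lambda$ in unary. It is promised that $h(v,H)\leq\Lambda$ for every vertex $v$ and every history $H$ reachable from $H_0$. Compute $h(s,H_0)$ with additive error at most $2^{-b}$.
\end{problem}

\begin{theorem}\label{thm:precision}
For every $k\geq 1$, Problem~\ref{prob:precision} can be solved in polynomial space and is \PSP-hard. Hardness holds for $k=1$ and $\Lambda=6$, with all $p_e,q_e$ multiples of $1/32$, both on undirected graphs and on DAGs.
\end{theorem}

\begin{proof}
For the upper bound we consider only reachable histories. Let $0\leq\gamma\leq 1$. At every vertex other than $y$, the equation $h=\B h$ gives
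\[
\B(\gamma h)=\gamma h+(1-\gamma)\geq\Big(\gamma+\frac{1-\gamma}{\Lambda}\Big)h,
\]
and at $y$ both $\B(\gamma h)$ and $h$ vanish. Since $\B$ is monotone, induction yields $h_t\geq(1-(1-1/\Lambda)^t)h$. Thus $0\leq h-h_t\leq\Lambda e^{-t/\Lambda}\leq 2^{-b}$ for $t=\Lambda(b+\Lambda)$. We compute $h_t(s,H_0)$ by a recursion of depth $t$ that enumerates the next snapshots one at a time. All numbers involved are at most $t$, and their denominators divide the $t$-th power of the product of the denominators in the input. So polynomial space suffices.

For the lower bound, repeat the proof of Theorem~\ref{thm:hard} with an alternating polynomial-time machine. Let $r_0$ be a polynomial bound on its running time, and pad the encoding so that $r_0\leq 2^\ell$. Instead of closing the fragment into a cycle, connect $r_0+1$ copies of it in series, and feed the four ports of the first copy with the input $0$. Since $Z_0=C_0=0$, equation~\eqref{eq:step} shows that the last copy produces $\pm Z_{r_0+1}$. The network is acyclic and has polynomial size. Taking for $g_0$ the gate that carries $-Z_{r_0+1}$, Lemma~\ref{lem:graph} gives both an undirected instance and a DAG instance that satisfy~\eqref{eq:final} and the promise with $\Lambda=6$. Now $\kappa^{r_0+1}/32>2^{-b}$ for a polynomially bounded $b$. An approximation with error $2^{-b}$ therefore decides whether the machine accepts.
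\end{proof}

\begin{remark}
Our lower bounds concern exact or high-precision computation. They do not exclude an approximation scheme for \BP\ that runs in time polynomial in the input length and in the inverse of the error. The reduction also gives different Markov chains to different edges, so it does not cover the homogeneous model of~\cite{Clementi}. We leave both questions open.
\end{remark}

\end{document}
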